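\documentclass[10pt, a4paper, reqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hloc}{\mathscr{H}^{\rm loc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\p}{\partial}
\newcommand{\gn}{g^{(n)}}
\newcommand{\gf}{g_{\rm flat}}

\title[Oscillating homogeneous metrics]{Oscillating metrics and convergence of locally homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

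\begin{abstract}
We give a short proof of Pediconi's theorem that, for locally homogeneous Riemannian spaces of dimension at least three, $s$-infinitesimal convergence is strictly weaker than $(s{+}1)$-infinitesimal convergence. The proof uses a rapidly oscillating perturbation of the Euclidean metric which is invariant under screw motions. For every $k\geq2$, it also yields complete homogeneous spaces which converge in the pointed $\cC^{k,\alpha}$-topology and have no convergent subsequence in the pointed $\cC^{k+1}$-topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hloc_m$ be the moduli space of $m$-dimensional locally homogeneous Riemannian spaces up to equivariant local isometry, and write $\Rm^k(g):=(\nabla^g)^k\Rm(g)$. By \cite{Si,NT}, such a space is determined up to local isometry by the tensors $\Rm^0,\dots,\Rm^{\imath(m)+2}$ at one point, where $\imath(m)$ is the largest Singer invariant in dimension at most $m$. Building on Lauret's work \cite{Lau} in the globally homogeneous case, Pediconi introduced the following notion.

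\medskip
\noindent\textbf{Definition} (\cite{Ped1}, see Subsection \ref{infconv})\textbf{.} Let $s\geq\imath(m)+2$. A sequence in $\Hloc_m$ \emph{converges $s$-infinitesimally} to an element of $\Hloc_m$ if, in suitable orthonormal frames, its tensors $\Rm^0,\dots,\Rm^s$ converge to those of that element.
\medskip

Although these tensors determine all the higher derivatives of the curvature, they do not control them continuously. This is the main result of \cite{Ped1}, where it is Theorem C. We prove it by means of the metrics
\begin{equation}\label{metric}
\gn:=\gf+n^{-a}\big(\cos(nz)\,dx+\sin(nz)\,dy\big)^2\,,\qquad n=1,2,\dots
\end{equation}
on $\bR^m$. Here $\gf$ is the Euclidean metric, $x,y,z$ are the first three coordinates and $a>0$ is a fixed exponent.

\begin{thmint}\label{MAIN-A}
Let $m\geq3$ and $s\geq\imath(m)+2$ be integers. Then $s$-infinitesimal convergence in $\Hloc_m$ is strictly weaker than $(s{+}1)$-infinitesimal convergence. More precisely, for any integer $s\geq0$, the metrics \eqref{metric} with $a=s+\frac52$ are homogeneous and
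\[
\lim_{n\to\infty}\big|\Rm^k(\gn)\big|_{\gn}=\begin{cases}0&\text{if } 0\leq k\leq s\,,\\ +\infty&\text{if } k\geq s+1\,.\end{cases}
\]
\end{thmint}

The only earlier proof that we know of is the one in \cite{Ped1}. It uses perturbed Berger metrics on $\mathsf{SU}(2)$ and works in left-invariant orthonormal frames. In those frames the connection coefficients diverge, so the curvature bounds depend on cancellations. These are established through an inductive formula for the derivatives along the Hopf fibers, separate estimates for horizontal and mixed derivatives, and a further induction which reorders derivatives by the Ricci identity. We work instead in one fixed coordinate system, where no cancellation is needed. For $a=s+\frac52$ the metrics \eqref{metric} visibly converge to $\gf$ in $\cC^{s+2}$, which is already the first half of Theorem \ref{MAIN-A}. The second half comes down to differentiating $\cos^2(nz)$.

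The metrics themselves are classical. For $m=3$ they are left-invariant metrics on the universal cover of the group of rigid motions of the plane (see \cite{Mil}). The coordinate form \eqref{metric} and its symmetry group appear in the work of Gibbons and Warnick \cite[Sec 3]{GW} on the optics of liquid crystals. Perturbations of small amplitude and high frequency are the standard way to separate $\cC^k$-norms. The idea of tuning a small anisotropy against a power of a degenerating parameter is due to Pediconi, and the exponents $s+\frac52$ above and $k+1$ below are the same as his. Our contribution is to bring these together: once the degeneration is written as an oscillation, the inductive curvature estimates become unnecessary.
\smallskip

Changing the exponent, we obtain

\begin{corint}\label{MAINCOR-B}
Let $m\geq3$ and $k\geq2$ be integers, and let $a=k+1$. Then the homogeneous spaces $(\bR^m,\gn)$ converge to $(\bR^m,\gf)$ in the pointed $\cC^{k,\alpha}$-topology for every $0<\alpha<1$, while no subsequence converges in the pointed $\cC^{k+1}$-topology.
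\end{corint}

This contains \cite[Cor D]{Ped1}, which is stated for $k\geq\imath(m)+4$ and whose proof relies on the compactness theorem of \cite{Ped2}. That theorem asserts that the subspace $\Hloc_m(1)\subset\Hloc_m$ defined by $|\sec|\leq1$ is compact in the pointed $\cC^{1,\alpha}$-topology. By \cite[Cor E]{Ped1}, compactness fails in the pointed $\cC^3$-topology if $m\geq3$. The choice $a=2$ improves this by one derivative.

\begin{corint}\label{MAINCOR-C}
For $m\geq3$, the space $\Hloc_m(1)$ is not compact in the pointed $\cC^2$-topology.
\end{corint}

Section \ref{prel} recalls the definitions and the coordinate expression of the curvature. Section \ref{osc} shows that $\gn$ is homogeneous and finds the size of $\Rm^k(\gn)$. Section \ref{mainsec} deduces the three statements above. No result of \cite{Ped1} or \cite{Ped2} is used in the proofs.

\section{Preliminaries}\label{prel}

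\subsection{Infinitesimal convergence}\label{infconv}

Each $\mu\in\Hloc_m$ is represented by a locally homogeneous space together with a transitive Lie algebra of local Killing fields. In particular, an $m$-dimensional Lie group with a left-invariant metric defines an element of $\Hloc_m$, and we need no other elements.

The components of $(\Rm^0,\dots,\Rm^s)$ in an orthonormal frame form a vector in a fixed Euclidean space, on which $\mathsf{O}(m)$ acts orthogonally by change of frame. By local homogeneity, the orbit $\rho^s(\mu)$ of this vector does not depend on the point. The $s$-infinitesimal convergence of $(\mu^{(n)})$ to $\mu$ means that $\rho^s(\mu^{(n)})\to\rho^s(\mu)$ in the orbit space. Hence:
\begin{itemize}
\item[i)] $(s{+}1)$-infinitesimal convergence implies $s$-infinitesimal convergence, and it forces $|\Rm^{s+1}|$ to stay bounded;
\item[ii)] a sequence converges $s$-infinitesimally to Euclidean space if and only if $|\Rm^k|\to0$ for all $0\leq k\leq s$.
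\end{itemize}

\subsection{Curvature in local coordinates}

Let $g$ be any Riemannian metric on an open subset of $\bR^m$. We use the convention $\Rm(X\wedge Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$ and lower all indices. With $\Gamma_{ij,p}=\frac12(\p_ig_{jp}+\p_jg_{ip}-\p_pg_{ij})$, the usual formula for the curvature reads
\[
\begin{gathered}
\Rm_{ijpq}=L_{ijpq}+g^{uv}\big(\Gamma_{iq,u}\Gamma_{jp,v}-\Gamma_{ip,u}\Gamma_{jq,v}\big)\,,\\
L_{ijpq}:=\tfrac12\big(\p_i\p_qg_{jp}+\p_j\p_pg_{iq}-\p_i\p_pg_{jq}-\p_j\p_qg_{ip}\big)\,.
\end{gathered}
\]
Consequently, for every $k\geq0$,
\begin{equation}\label{Rmk}
\Rm^k(g)=\p^kL+Q_k\,.
\end{equation}
Here $\p^kL$ is the array of $k$-th partial derivatives of $L$. Each component of $Q_k$ is a universal linear combination of products of entries of $g^{-1}$ with \emph{at least two} derivatives of entries of $g$, whose orders are positive and add up to $k+2$. Indeed, $Q_0$ has this form. Writing $*$ for a sum of contractions, we have $\nabla=\p+g^{-1}*\p g\,*$ and $\p(g^{-1})=-g^{-1}(\p g)g^{-1}$, so the form passes from $Q_k$ to $Q_{k+1}=\p Q_k+g^{-1}*\p g*(\p^kL+Q_k)$.

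\section{Oscillating sequences on $\bR^m$}\label{osc}

Fix $m\geq3$ and $a>0$, and let $\gn$ be given by \eqref{metric}, with $(x^1,x^2,x^3)=(x,y,z)$.

\subsection{Homogeneity}

The oscillation in $z$ can be undone by rotating the $(x,y)$-plane.

\begin{lemma}\label{hom}
A Lie group of isometries acts simply transitively on $(\bR^m,\gn)$. In particular, $\gn$ defines an element of $\Hloc_m$ and each function $|\Rm^k(\gn)|_{\gn}$ is constant on $\bR^m$.
\end{lemma}

\begin{proof}
Write the points of $\bR^m=\bC\times\bR\times\bR^{m-3}$ as $(w,z,u)$, with $w=x+iy$. The Euclidean motions
\[
(w,z,u)\mapsto\big(e^{inz_0}w+w_0,\,z+z_0,\,u+u_0\big)\,,\qquad (w_0,z_0,u_0)\in\bR^m\,,
\]
form a simply transitive Lie group. They preserve the form $e^{-inz}dw$, whose real part is $\cos(nz)\,dx+\sin(nz)\,dy$. Hence they preserve $\gn$.
\end{proof}

\subsection{Curvature estimates}

Each derivative of $\gn$ costs a factor $n$, so the linear term in \eqref{Rmk} dominates.

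\begin{prop}\label{est}
For every integer $k\geq0$ there is a constant $C>1$ such that, for all large $n$,
\begin{equation}\label{size}
C^{-1}n^{k+2-a}\leq\big|\Rm^k(\gn)\big|_{\gn}\leq C\,n^{k+2-a}\,.
\end{equation}
\end{prop}

\begin{proof}
Since $\gf\leq\gn\leq2\gf$, the entries of $(\gn)^{-1}$ are bounded and the tensor norms of $\gn$ and $\gf$ are uniformly equivalent. Every partial derivative of $\gn$ of order $j\geq1$ is $O(n^{j-a})$, uniformly on $\bR^m$. Thus in \eqref{Rmk} we have
\[
\p^kL=O(n^{k+2-a})\,,\qquad Q_k=O(n^{k+2-2a})\,,
\]
which gives the upper bound. Next, $\gn$ depends only on $z$ and $\gn_{11}=1+n^{-a}\cos^2(nz)$. Therefore $L_{1313}=-\frac12\p_z^2\gn_{11}=n^{2-a}\cos(2nz)$ and
\begin{equation}\label{lead}
\p_z^kL_{1313}=2^kn^{k+2-a}\cos\big(2nz+\tfrac{k\pi}2\big)\,.
\end{equation}
At a point with $z=-\frac{k\pi}{4n}$, one component of $\Rm^k(\gn)$ is thus $n^{k+2-a}\big(2^k+O(n^{-a})\big)$. This gives the lower bound at that point, and hence everywhere by Lemma \ref{hom}.
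\end{proof}

\section{Proof of the main results}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{MAIN-A}]
The metrics are homogeneous by Lemma \ref{hom}. For $a=s+\frac52$ the exponent in \eqref{size} is $k-s-\frac12$, and the stated limits follow. If $s\geq\imath(m)+2$, then by (ii) in Subsection \ref{infconv} the sequence converges $s$-infinitesimally to Euclidean space. By (i), no subsequence converges $(s{+}1)$-infinitesimally to any limit, so the implication in (i) is strict.
\end{proof}

For the corollaries, recall that convergence of $(M^{(n)},h^{(n)})$ to $(M,h)$ in the pointed $\cC^{k,\alpha}$-topology is expressed by embeddings of an exhaustion of $M$ into $M^{(n)}$. These preserve the base points, and the pullbacks of $h^{(n)}$ converge to $h$ in $\cC^{k,\alpha}$ on compact sets. The same definition applies to $\cC^k$.

\begin{proof}[Proof of Corollary \ref{MAINCOR-B}]
Let $f$ be a partial derivative of order at most $k$ of an entry of $\gn-\gf$. As $a=k+1$, we have $f=O(n^{-1})$ and $\p f=O(1)$. Hence
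\[
|f(p)-f(q)|\leq C\min\{n^{-1},|p-q|\}\leq C\,n^{\alpha-1}|p-q|^{\alpha}\,,
\]
and so $\gn\to\gf$ in $\cC^{k,\alpha}(\bR^m)$.

Suppose that a subsequence converges in the pointed $\cC^{k+1}$-topology to some $(M,h)$. By \eqref{Rmk} and Lemma \ref{hom}, for $0\leq j\leq k-1$ the function $|\Rm^j(h)|_h$ is the limit of the constants $|\Rm^j(\gn)|_{\gn}$ along this subsequence. These are of order $n^{j+1-k}$ by \eqref{size}. The case $j=0$ shows that $h$ is flat, while the case $j=k-1$ shows that $\Rm^{k-1}(h)\neq0$. This is a contradiction.
\end{proof}

Pointed convergence in $\Hloc_m(1)$ means pointed convergence of the associated \emph{geometric models}. These are smooth locally homogeneous distance balls of radius $\pi$, with $|\sec|\leq1$ and injectivity radius $\pi$ at the center \cite{Ped2}. The model of a globally homogeneous space is the ball of radius $\pi$ in a tangent space, with the metric pulled back by the exponential map \cite[Sec 1]{BLS}.

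\begin{proof}[Proof of Corollary \ref{MAINCOR-C}]
Take $a=2$ and $n$ large. By \eqref{size}, there are constants $\lambda,c>0$ such that $h^{(n)}:=\lambda\gn$ satisfies $|\sec(h^{(n)})|\leq1$ and $|\Rm(h^{(n)})|_{h^{(n)}}\geq c$.

The Christoffel symbols of $h^{(n)}$ are $O(n^{-1})$. So a unit speed geodesic $\gamma$ has Euclidean acceleration $O(n^{-1})$, while its Euclidean speed lies between two fixed positive constants. For large $n$ it follows that $\gf(\dot\gamma(t),\dot\gamma(0))>0$ on $[0,2\pi]$, and there is no geodesic loop of length at most $2\pi$. By Klingenberg's Lemma (see \cite{Pet}), the injectivity radius at a point of a complete manifold with $\sec\leq1$ is at least the minimum of $\pi$ and half the length of the shortest geodesic loop at that point. Hence the geometric model of $h^{(n)}$ is isometric to the $h^{(n)}$-ball of radius $\pi$ about $0\in\bR^m$.

Since $h^{(n)}\to\lambda\gf$ uniformly, the closed unit balls about the centers converge to the Euclidean unit ball in the pointed Gromov--Hausdorff sense. Suppose that a subsequence of the models converges in the pointed $\cC^2$-topology to a geometric model $(B,h)$. By uniqueness of Gromov--Hausdorff limits, the unit ball of $(B,h)$ is Euclidean as a metric space. A distance-preserving bijection between smooth Riemannian manifolds is a Riemannian isometry (Myers--Steenrod, see \cite{Pet}), so $h$ is flat near the center. But $\cC^2$-convergence gives $|\Rm(h)|_h\geq c$, a contradiction.
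\end{proof}

\begin{remark}
The method also applies on $\mathsf{SU}(2)$, where the examples of \cite{Ped1} live. Let $\sigma_0,\sigma_1,\sigma_2$ be the standard left-invariant forms and let $a=s+\frac52$. In Euler angles $(\vartheta,\varphi,\psi)$ with $\psi=nz$, the metric $n^{-2}\sigma_0^2+(1+n^{-a})\sigma_1^2+\sigma_2^2$ pulls back to
\[
d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2+\big(dz+\tfrac1n\cos\vartheta\,d\varphi\big)^2+n^{-a}\big(\cos(nz)\,d\vartheta+\sin(nz)\sin\vartheta\,d\varphi\big)^2\,.
\]
Near $(\vartheta,\varphi,z)=(\frac\pi2,0,0)$ this converges in $\cC^{s+2}$ to the product metric of $S^2\times\bR$. So the sequence converges $s$-infinitesimally, and $Q_{s+1}$ stays bounded because it involves only derivatives of order at most $s+2$. The coefficients $g_{11},g_{13},g_{33}$ are the same as in \eqref{metric}. Hence \eqref{lead} still holds, and $|\Rm^{s+1}|\to+\infty$.
\end{remark}

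\begin{thebibliography}{Ped2}

\bibitem[BLS]{BLS} C. B\"ohm, R. Lafuente and M. Simon, \emph{Optimal curvature estimates for homogeneous Ricci flows}, Int. Math. Res. Not. IMRN (2019), 4431--4468; arXiv:1604.02625.

\bibitem[GW]{GW} G. W. Gibbons and C. M. Warnick, \emph{The helical phase of chiral nematic liquid crystals as the Bianchi ${\rm VII}_0$ group manifold}, arXiv:1106.2423 (2011).

\bibitem[Lau]{Lau} J. Lauret, \emph{Convergence of homogeneous manifolds}, J. Lond. Math. Soc. \textbf{86} (2012), 701--727; arXiv:1105.2082.

\bibitem[Mil]{Mil} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem[NT]{NT} L. Nicolodi and F. Tricerri, \emph{On two theorems of I. M. Singer about homogeneous spaces}, Ann. Global Anal. Geom. \textbf{8} (1990), 193--209.

\bibitem[Ped1]{Ped1} F. Pediconi, \emph{Convergence of locally homogeneous spaces}, Geom. Dedicata \textbf{211} (2021), 105--127; arXiv:1911.12627.

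\bibitem[Ped2]{Ped2} F. Pediconi, \emph{A compactness theorem for locally homogeneous spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{23} (2022), 339--360; arXiv:1911.05062.

\bibitem[Pet]{Pet} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Graduate Texts in Mathematics \textbf{171}, Springer, 2016.

\bibitem[Si]{Si} I. M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. \textbf{13} (1960), 685--697.

\end{thebibliography}

\end{document}
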